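# A Short Proof of the Local Convergence Bound for Prediction Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorem of Dudík, Lahaie, Rogers and Vaughan (2017). The theorem bounds, from above and below, the rate at which a cost-function-based prediction market with exponential-utility traders converges. Our proof works directly with the prices at which participants are willing to trade. One identity shows that, to first order in the liquidity, the distance from equilibrium is a variance of these prices and the gain from a trade is a squared price difference. After a small correction to the market's potential, both bounds follow from a single one-step average. We also determine exactly when the lower bound applies, and give short proofs of the accompanying bias formula and of the factor-of-two comparison between two standard cost functions.

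## 1 Introduction

In a prediction market, people bet on a future event by buying and selling securities, and the going price is read as a forecast [11]. For example, a security may pay one dollar if it rains on a given day. A trader who puts the chance of rain at 60% expects to profit by buying at 40 cents, and her purchase pushes the price up. When many traders take turns doing this, one would like to know where the price settles and how long that takes.

If trades go through an automated market maker, both answers depend on its *cost function* and its *liquidity* $b$. Dudík et al. [5] made this dependence explicit for traders with exponential utility. The limiting price has a bias of order $b$, and the market approaches it at a linear rate $1-\Theta(b)$, with explicit constants in both statements.

Their convergence theorem has a long proof. It develops a two-sided local theory of randomized block-coordinate descent on nested level sets. It then expands the pseudoinverse of the Hessian of the market's potential using a Schur complement, and bounds ratios of expected quadratic forms over consecutive rounds. The proof given here needs none of these steps.

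Our contributions are as follows:

1. We prove the convergence theorem [5, Theorem 6.2] with the same constants and the same $O(b^2)$ error, for the same cost functions, payoffs and risk aversions. The proof rests on one identity (Lemma 3.2) and one drift inequality (Lemma 5.3).
2. We replace the non-degeneracy assumption in the original proof of the lower bound by a necessary and sufficient condition.
3. We derive the bias formula [5, Theorem 5.6] from the implicit function theorem, and shorten the two comparisons of cost functions [5, Theorems 5.7 and 6.3].

The trader model is due to Abernethy et al. [2]. The dynamics are due to Frongillo and Reid [7], who analyzed them by extending the work of Nesterov [10]. Treating the market maker as one more agent, and measuring progress by the *surplus* available to a group, are also their ideas [6]. Our Lemma 3.2 is their dual description of optimal trade, written with the mixed Bregman divergence used in [4]. It is a relative of the Bregman information identity of Banerjee et al. [3], and its case with all traders appears in [5, Appendix D.2], where it relates price error to suboptimality.

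Two further observations come from [5, Appendix D.7]: a trade moves the trader's own price by only a fraction $O(b)$ of the price gap, and the factor of two in the rate arises from averaging over pairs of traders. Correcting a potential to absorb short-lived correlations is the perturbed Lyapunov function method [9]. Our contribution is to combine these ideas so that the rate can be read off from prices. Later work by Yu et al. [12] establishes convergence and describes limiting prices for more general utilities. We know of no proof of the two-sided bound other than the original one.

## 2 Preliminaries

Let $[N]=\{1,\dots,N\}$ and let $\|\cdot\|$ be the Euclidean norm. For a positive-semidefinite matrix $A$, we write $A^+$ for its pseudoinverse, and $\lambda_{\min}(A)$ and $\lambda_{\max}(A)$ for its extreme *positive* eigenvalues. A differentiable convex function $f$ has conjugate $f^*(x)=\sup_u[u\cdot x-f(u)]$ and *divergence*

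$$d_f(u,x)=f(u)+f^*(x)-u\cdot x .$$

The divergence is non-negative, and vanishes exactly when $x=\nabla f(u)$. The few facts about convex functions that we need are proved in Appendix A.

**Cost-function-based market makers.** There are $K$ securities, with payoff vector $\phi(\omega)\in\mathbb R^K$ in each outcome $\omega$ of a finite set $\Omega$. Let $\mathcal M$ be the convex hull of the payoff vectors, and let $L$ be the linear space parallel to it. A market maker with cost function $C$ and liquidity $b>0$ uses $C_b(s)=bC(s/b)$. Having sold the bundle $s$, it charges $C_b(s+\delta)-C_b(s)$ for a further bundle $\delta$ [1].

**Definition 2.1** ([5]). The *gradient space* $\mathcal G(f)$ is the span of all differences $\nabla f(u)-\nabla f(u')$. A convex function $f:\mathbb R^K\to\mathbb R$ is *convex$^+$* if it is three times continuously differentiable and $\nabla^2f(u)$ has range $\mathcal G(f)$ for every $u$.

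For such a function the gradient determines the Hessian (Proposition A.1), and we write $\nabla^2 f(u)=H_f(\nabla f(u))$.

**Example 2.2** (LMSR and IND). Suppose that $\Omega=[K]$ with $K\ge2$, and that security $k$ pays one dollar in outcome $k$ and nothing otherwise. The logarithmic market scoring rule (LMSR) [8] has $C(s)=\log\sum_k e^{s_k}$ and $H_C(\mu)=\operatorname{diag}(\mu)-\mu\mu^\top$. Independent markets (IND) have $C(s)=\sum_k\log(1+e^{s_k})$ and $H_C(\mu)=\operatorname{diag}_k\,\mu_k(1-\mu_k)$. Both are convex$^+$.

## 3 The Exponential Trader Model

Let $T(\theta)=\log\sum_\omega e^{\theta\cdot\phi(\omega)}$. Its gradient and Hessian are the mean and covariance of $\phi$ under the distribution $e^{\theta\cdot\phi(\omega)-T(\theta)}$. Hence $T$ is convex$^+$ with $\mathcal G(T)=L$, its gradients lie in $\mathcal M$, and its Hessian is bounded. Also, $T^*$ is finite on $\mathcal M$.

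Trader $i\in[N]$ believes the distribution with parameter $\tilde\theta_i$, and has utility $-e^{-a_iy}/a_i$ for wealth $y$, where $a_i>0$. Her expected utility for a bundle $r_i$ and cash $c_i$ is an increasing function of $c_i-T(\tilde\theta_i-a_ir_i)/a_i$. So cash does not affect her choices, and we track only the allocation $r=(r_i)_{i\in[N]}$.

We treat the market maker as agent $0$, and give each agent a weight, a function and a state:

$$(w_0,f_0,u_0)=\Big(b,\;C,\;\sum_{i=1}^N r_i/b\Big),\qquad (w_i,f_i,u_i)=\big(1/a_i,\;T,\;\tilde\theta_i-a_ir_i\big)\quad\text{for } i\in[N].$$

Agent $i$'s *price* is $\mu_i=\nabla f_i(u_i)$, so $\mu_0$ is the market price. Put

$$W=\sum_{i=1}^Nw_i,\qquad\bar\theta=\frac1W\sum_{i=1}^Nw_i\tilde\theta_i,\qquad\bar\mu=\nabla T(\bar\theta).$$

The market's *potential* is $F(r)=\sum_{i=0}^Nw_if_i(u_i)$. At every allocation,

$$\sum_{i=0}^Nw_iu_i=W\bar\theta\qquad\text{and}\qquad\nabla_{r_i}F=\mu_0-\mu_i. \tag{1}$$

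A trader's optimal trade with the market maker minimizes $F$ over her own bundle. An allocation is a *market-maker equilibrium* if nobody wants to trade. Equivalently, all $N+1$ prices agree, or $F$ takes its minimum value $F^\star$. A vector $x$ is a *market-clearing price* if some allocation with $\sum_ir_i=0$ has $\mu_i=x$ for all traders.

As in [5], we assume that $C$ is convex$^+$, that $\mathcal M\subseteq\operatorname{dom}C^*$, and that $\bar\mu$ is a gradient of $C$. The last assumption is implicit there, since the formulas involve $H_C(\bar\mu)$ and $\partial C^*(\bar\mu)$. Proposition A.1 then gives $L\subseteq\mathcal G(C)$. We abbreviate $H_T=H_T(\bar\mu)$ and $H_C=H_C(\bar\mu)$, and define two norms on $L$:

$$\|v\|_T^2=v^\top H_T^+v,\qquad\|v\|_C^2=v^\top H_C^+v .$$

Asymptotic notation refers to $b\to0$. Its constants may depend on $C$, $\phi$ and the traders, but not on $b$, the allocation or the round.

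**Proposition 3.1.** *The unique market-clearing price is $\bar\mu$. The potential attains a minimum on every affine subspace, so optimal trades and market-maker equilibria exist.*

The next lemma is our main tool. It expresses what a group can gain from trade as the disagreement among its members' prices.

**Lemma 3.2** (Surplus). *Let $S\subseteq[N]$ be non-empty, and let $r'$ minimize $F$ among the allocations that agree with $r$ outside $S$. At $r'$, the agents in $S\cup\{0\}$ have a common price $\nu\in\mathcal M$, and*

$$F(r)-F(r')=\min_{x\in\mathcal M}\sum_{i\in S\cup\{0\}}w_i\,d_{f_i}(u_i,x),$$

*where the $u_i$ are the states at $r$. The minimum is attained at $x=\nu$.*

Applied to two equilibria with $S=[N]$, the lemma shows that they have the same price. We call it $\mu^\star$, or $\mu^\star(b;C)$.

## 4 Market-maker Bias

The bias is the difference $\mu^\star-\bar\mu$. Its first-order term is given by the following result.

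**Theorem 4.1** (Local Bias Bound). *The set $H_T\,\partial C^*(\bar\mu)$ is a single point, and*

$$\mu^\star(b;C)=\bar\mu-\frac bW\,H_T\,\partial C^*(\bar\mu)+O(b^2).$$

Here $1/W$ is the factor $\bar a/N$ of [5]. The proof looks for an equilibrium in which all traders have the same state, which leaves one smooth equation to solve. Evaluating the formula for the two costs of Example 2.2 gives a comparison.

**Theorem 4.2.** *There is an $\eta\in[1,2]$, depending only on $\bar\mu$, such that*

$$\|\mu^\star(b;\mathrm{IND})-\bar\mu\|=\eta\,\|\mu^\star(b;\mathrm{LMSR})-\bar\mu\|+O(b^2),$$

$$\|\mu^\star(b/\eta;\mathrm{IND})-\bar\mu\|=\|\mu^\star(b;\mathrm{LMSR})-\bar\mu\|+O(b^2).$$

## 5 Convergence Error

The market starts at $r^0=0$. In each round, an independent and uniformly random trader makes an optimal trade. This is the *all-securities dynamics* of [5, 7]. Let $r^t$ and $\mu^t$ be the allocation and market price after $t$ trades, and let $\Delta(r)=F(r)-F^\star$.

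**Definition 5.1** ([5]). A number $\gamma$ is an *upper bound on the local convergence rate* if, with probability 1, there are a round $t_0$ and a constant $c>0$ such that $\mathbb E[\Delta(r^t)\mid r^{t_0}]\le c\gamma^{t-t_0}$ for all $t\ge t_0$. A *lower bound* is a number that exceeds no upper bound.

We assume that $N\ge2$ and $L\ne\{0\}$, since otherwise the eigenvalues below do not exist. Let $D=\operatorname{diag}_ia_i$, $P=I_N-\mathbf 1\mathbf 1^\top/N$ and $B=H_T^{1/2}H_C^+H_T^{1/2}$, and put

$$\alpha=\lambda_{\min}(PDP)\,\lambda_{\min}(B),\qquad\beta=\lambda_{\max}(PDP)\,\lambda_{\max}(B).$$

**Theorem 5.2** (Local Convergence Bound). *There is a constant $c$ such that the following holds for all sufficiently small $b$. Let*

$$\gamma_{\rm high}=1-\frac{2b}{N}\,\alpha+cb^2,\qquad\gamma_{\rm low}=1-\frac{2b}{N}\,\beta-cb^2 .$$

*Then $\gamma_{\rm high}$ is an upper bound on the local convergence rate. Unless every possible first trade ends in an equilibrium, $\gamma_{\rm low}$ is a lower bound.*

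The exception cannot be removed, because in that case $\Delta(r^t)=0$ for all $t\ge1$. It arises only if all traders hold the same belief, since a trade leaves the other traders' prices unchanged. The proof in [5, Appendix D.3] makes the stronger assumption that the minimum is reached with probability zero.

Our proof applies Lemma 3.2 twice. With all traders, it shows that $\Delta$ is close to half the weighted sum of squared deviations of the traders' prices from their weighted mean. With trader $i$ alone, it shows that her trade lowers $\Delta$ by about $\frac b2\|\mu_i-\mu_0\|_C^2$. The average of this gain over $i$ depends on who traded last, through the offset of $\mu_0$ from the mean price $\hat\mu=\frac1N\sum_{i=1}^N\mu_i$. We remove that dependence by subtracting the offset in advance:

$$V(r)=\Delta(r)-\frac b2\,\|\mu_0-\hat\mu\|_C^2 . \tag{2}$$

Call an allocation *local* if $\Delta\le b^2$ and the market price equals some trader's price. The second condition holds after every trade, and $\Delta$ never increases. So once the allocation is local, it stays local.

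**Lemma 5.3** (Drift). *Let $b$ be sufficiently small, let $r$ be local, and let $r'$ be the allocation after one more round. Then $V(r)=(1+O(b))\Delta(r)$ and, for a suitable constant $c$ in Theorem 5.2,*

$$\gamma_{\rm low}V(r)\le\mathbb E[V(r')]\le\gamma_{\rm high}V(r).$$

Iterating the lemma gives both bounds. Together with Theorem 4.2, they show that LMSR and IND need the same number of trades up to a factor of two, once their biases are matched.

**Theorem 5.4.** *Let all risk aversions equal $a$ and let $b$ be sufficiently small. Run LMSR with liquidity $b$ and IND with liquidity $b/\eta$, and suppose that neither run is at equilibrium after its first trade. There is an $\varepsilon=O(b)$ such that, with probability 1, for some $t_0$ and all sufficiently large $t$,*

$$e_{\rm LMSR}\big(2t(1+\varepsilon)\big)\le e_{\rm IND}(t)\le e_{\rm LMSR}\big(\tfrac t2(1-\varepsilon)\big).$$

*Here $e(t)=\mathbb E\big[\|\mu^t-\mu^\star\|^2\mid r^{t_0}\big]$ for the given run, and times are rounded to integers.*

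The hypothesis on the first trade holds whenever three traders have distinct beliefs.

## 6 Conclusion

The local convergence rate of the market is, to first order in $b$, governed by the ratio of two variances of the traders' prices. One is measured with the curvature of the cost function, and the other with the traders' own curvature and risk aversions. The eigenvalues in Theorem 5.2 are the bounds on this ratio.

We have not revisited the other results of [5], such as those on sampling error and on traders who buy one security at a time. For the latter dynamics only a one-sided bound is proved there. A correction like (2) may help to supply the other side.

## A Mathematical Background

The facts in this appendix are standard.

**Proposition A.1.** *Let $f$ be convex$^+$, let $G=\mathcal G(f)$, and let $m$ be a gradient of $f$.*

*(a) Both $\nabla f(u)$ and $f(u)-m\cdot u$ depend only on the projection of $u$ onto $G$. Hence $\operatorname{dom}f^*\subseteq m+G$.*

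*(b) On $G$, the function $f(u)-m\cdot u$ has compact sublevel sets.*

*(c) The map $\nabla f$ is a bijection from $G$ onto a relatively open subset of $m+G$. Its inverse $\sigma_f$ is twice continuously differentiable, has derivative $H_f(\cdot)^+$, and is the gradient of $f^*$ along $m+G$.*

*Proof.* The Hessian vanishes on $G^\perp$, and $\nabla f-m$ takes values in $G$. This gives (a). On $G$ the Hessian is positive definite, so $f(u)-m\cdot u$ is strictly convex there. It also has a minimizer, which gives (b). Strict convexity makes $\nabla f$ injective on $G$. Part (c) now follows from the inverse function theorem and from differentiating $f^*(x)=x\cdot\sigma_f(x)-f(\sigma_f(x))$. ∎

**Proposition A.2.** *There is a constant $\kappa>0$ such that, for all $u$ and $x$,*

$$\|x-\nabla T(u)\|^2\le2\kappa\,d_T(u,x). \tag{3}$$

*If $f\in\{T,C\}$, and both $\mu=\nabla f(u)$ and $x$ lie in $\mathcal M$ within $O(b)$ of $\bar\mu$, then*

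$$d_f(u,x)=\tfrac12(1+O(b))\,\|x-\mu\|_f^2 . \tag{4}$$

*Proof.* Choose $\kappa$ with $\nabla^2T\preceq\kappa I$. For any $v$,

$$T^*(x)\ge x\cdot(u+v)-T(u+v)\ge x\cdot u-T(u)+(x-\nabla T(u))\cdot v-\tfrac\kappa2\|v\|^2 .$$

Taking $v=(x-\nabla T(u))/\kappa$ gives (3).

For (4), write $d_f(u,x)=f^*(x)-f^*(\mu)-\sigma_f(\mu)\cdot(x-\mu)$ and apply Taylor's theorem. By Proposition A.1(c), the Hessian of $f^*$ between $\mu$ and $x$ is $H_f^++O(b)$, and $H_f^+$ is positive definite on $L$. ∎

## B Proofs for Section 3

### B.1 Proof of Proposition 3.1

Suppose that $\sum_ir_i=0$ and all traders have the same price. Their states then have the same projection onto $L$, and by (1) their weighted average is $\bar\theta$. So the price is $\bar\mu$. The allocation $r_i=w_i(\tilde\theta_i-\bar\theta)$ achieves it.

Let $z_i$ be the projection of $u_i$ onto $\mathcal G(f_i)$. Then $z=(z_0,\dots,z_N)$ is an affine function of $r$. By (1) and Proposition A.1(a),

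$$F(r)=W\bar\mu\cdot\bar\theta+\sum_{i=0}^Nw_i\big[f_i(z_i)-\bar\mu\cdot z_i\big]. \tag{5}$$

By Proposition A.1(b), this function of $z$ has compact sublevel sets. It therefore attains a minimum on the image of any affine subspace. ∎

### B.2 Proof of Lemma 3.2

Primes denote values at $r'$. Optimality and (1) give $\mu_i'=\mu_0'=:\nu$ for $i\in S$, and $\nu\in\mathcal M$ because it is a gradient of $T$. Again by (1), the sum of $w_iu_i$ over $S\cup\{0\}$ is the same at $r$ and $r'$. So for every $x\in\mathcal M$,

$$\sum_{i\in S\cup\{0\}}w_i\,d_{f_i}(u_i,x)=F(r)-F(r')+\sum_{i\in S\cup\{0\}}w_i\,d_{f_i}(u_i',x).$$

The last sum is non-negative and vanishes at $x=\nu$. ∎

## C Proofs for Section 4

### C.1 Proof of Theorem 4.1

For $s\in\mathcal G(C)$, consider the allocation $r_i=w_i(\tilde\theta_i-\bar\theta+bs/W)$. It has $u_0=s$, and $u_i=\bar\theta-bs/W$ for every trader. So it is an equilibrium exactly when

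$$\nabla C(s)-\nabla T(\bar\theta-bs/W)=0 .$$

The left side takes values in $\mathcal G(C)$. It vanishes at $b=0$ and $s=\bar s:=\sigma_C(\bar\mu)$. Its derivative in $s$ at that point is $H_C$, which is invertible on $\mathcal G(C)$. The implicit function theorem gives a solution $s=\bar s+O(b)$, and so

$$\mu^\star=\nabla T\big(\bar\theta-b\bar s/W+O(b^2)\big)=\bar\mu-\frac bWH_T\bar s+O(b^2).$$

Finally, $\partial C^*(\bar\mu)=\{s:\nabla C(s)=\bar\mu\}=\bar s+\mathcal G(C)^\perp$, and $H_T$ vanishes on $\mathcal G(C)^\perp\subseteq L^\perp$. ∎

### C.2 Proof of Theorem 4.2

Write $p=\bar\mu$ and $H=H_T=\operatorname{diag}(p)-pp^\top$. Let $x_k=\log p_k$ and $y_k=-\log(1-p_k)$. The set $\partial C^*(p)$ contains $x$ for LMSR and $x+y$ for IND. By Theorem 4.1, it suffices to show that

$$\|Hx\|\le\|H(x+y)\|\le2\|Hx\|.$$

Call $v$ *aligned* if $p_k\ge p_l$ implies $v_k\ge v_l$. Two aligned vectors have non-negative covariance under any distribution on $[K]$. Let $q_k=p_k^2/\|p\|^2$. For aligned $v$ we have $\mathbb E_qv-\mathbb E_pv=\operatorname{Cov}_p(p,v)/\|p\|^2\ge0$. Since $(Hv)_k=p_k(v_k-\mathbb E_pv)$, any aligned $v$ and $v'$ satisfy

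$$\frac{Hv\cdot Hv'}{\|p\|^2}=\operatorname{Cov}_q(v,v')+(\mathbb E_qv-\mathbb E_pv)(\mathbb E_qv'-\mathbb E_pv')\ge0 .$$

The vectors $x$, $y$ and $x+y$ are aligned. So is $x-y$, because $p_k(1-p_k)-p_l(1-p_l)=(p_k-p_l)(1-p_k-p_l)$ and $p_k+p_l\le1$ for $k\neq l$. Now $Hx\cdot Hy\ge0$ gives the first inequality. Likewise $H(x-y)\cdot H(x+y)\ge0$ gives $\|Hy\|\le\|Hx\|$, and hence the second. ∎

## D Proofs for Section 5

### D.1 Proof of Lemma 5.3

Write $\Delta=\Delta(r)$. Lemma 3.2 with $S=[N]$ and (3) show that each trader's price is within $O(\sqrt\Delta)$ of $\mu^\star$. So is $\mu_0$, which is one of those prices. In particular, $V=(1+O(b))\Delta$. The same bound holds for the prices after the next trade. Since $\Delta\le b^2$ and $\mu^\star=\bar\mu+O(b)$, the approximation (4) applies to all of these prices.

**Step 1: The suboptimality.** Take $S=[N]$ in Lemma 3.2. For $x\in\mathcal M$ within $O(b)$ of $\bar\mu$, (4) gives

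$$\sum_{i=0}^Nw_i\,d_{f_i}(u_i,x)=\tfrac12(1+O(b))\sum_{i=1}^Nw_i\|\mu_i-x\|_T^2 . \tag{6}$$

The market maker's term has been absorbed into the factor $1+O(b)$, because its weight is $b$ and its price is one of the traders' prices. The sum on the left is minimized at $\mu^\star$, and the sum on the right at the weighted mean of the $\mu_i$. Both points are within $O(b)$ of $\bar\mu$. Therefore

$$\Delta=\tfrac12(1+O(b))\,Q_T,\qquad\text{where } Q_T=\min_{x\in\mathcal M}\sum_{i=1}^Nw_i\|\mu_i-x\|_T^2 . \tag{7}$$

**Step 2: One trade.** Suppose that trader $i$ trades and the market price becomes $\nu$. By (1), $u_i'-u_i=-a_ib\,(u_0'-u_0)$. The projection of $u_0'-u_0$ onto $\mathcal G(C)$ is $\sigma_C(\nu)-\sigma_C(\mu_0)$. The map $\nabla T$ is $\kappa$-Lipschitz and constant along $\mathcal G(C)^\perp$. Hence

$$\|\nu-\mu_i\|\le\kappa a_ib\,\|\sigma_C(\nu)-\sigma_C(\mu_0)\| . \tag{8}$$

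This holds at any allocation. At a local one, the right side is $O(b\sqrt\Delta)$, because $\sigma_C$ is Lipschitz near $\bar\mu$. Lemma 3.2 with $S=\{i\}$ and (4) now give

$$\Delta-\Delta(r')=\tfrac12(1+O(b))\big(w_i\|\nu-\mu_i\|_T^2+b\|\nu-\mu_0\|_C^2\big)=\frac b2\|\mu_i-\mu_0\|_C^2+O(b^2\Delta).$$

**Step 3: Averaging over the trader.** After the trade, the market price is $\mu_i+O(b\sqrt\Delta)$ and the mean price is $\hat\mu+O(b\sqrt\Delta)$. So

$$V(r')=\Delta-\frac b2\|\mu_i-\mu_0\|_C^2-\frac b2\|\mu_i-\hat\mu\|_C^2+O(b^2\Delta).$$

Let $Q_C=\sum_{i=1}^N\|\mu_i-\hat\mu\|_C^2$. Averaged over $i$, the first squared norm is $Q_C/N+\|\mu_0-\hat\mu\|_C^2$ and the second is $Q_C/N$. By (2),

$$\mathbb E[V(r')]=V(r)-\frac bN\,Q_C+O(b^2\Delta). \tag{9}$$

**Step 4: Comparing the two variances.** Let $x$ be the weighted mean that attains $Q_T$, and put $y_i=w_i(\mu_i-x)$, so that $\sum_iy_i=0$. Take a basis of $L$ that is orthonormal for $\|\cdot\|_T$, and consider one coordinate at a time. In that coordinate, $y$ is a vector in $\operatorname{range}(P)=\operatorname{range}(PDP)$, and

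$$\mu_i-x=(Dy)_i,\qquad\mu_i-\hat\mu=(PDy)_i .$$

The coordinate contributes $y^\top(PDP)y$ to $Q_T$, and $y^\top(PDP)^2y$ to $\sum_i\|\mu_i-\hat\mu\|_T^2$. So the latter sum lies between $\lambda_{\min}(PDP)\,Q_T$ and $\lambda_{\max}(PDP)\,Q_T$.

For non-zero $v\in L$, the ratio $\|v\|_C^2/\|v\|_T^2$ is the Rayleigh quotient of $B$ at $(H_T^+)^{1/2}v$, a vector in $L=\operatorname{range}(B)$. Combining the two comparisons,

$$\alpha\,Q_T\le Q_C\le\beta\,Q_T .$$

By (7), $Q_T=2(1+O(b))V(r)$. Substituting into (9) proves the lemma. ∎

### D.2 Proof of Theorem 5.2

Fix a small $b$. Iterating Lemma 5.3 from a local allocation $r^{t_0}$ gives, for all $t\ge t_0$,

$$\tfrac12\,\gamma_{\rm low}^{\,t-t_0}\,\Delta(r^{t_0})\le\mathbb E[\Delta(r^t)\mid r^{t_0}]\le2\,\gamma_{\rm high}^{\,t-t_0}\,\Delta(r^{t_0}). \tag{10}$$

**The upper bound.** It remains to show that a local allocation is reached with probability 1. We show this from any starting allocation $r^0$.

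Use the variable $z$ of (5). The largest decrease in $F$ available to a single trader is a supremum of continuous functions of $z$, so it is lower semicontinuous. It is positive wherever $\nabla F\ne0$. It is therefore at least some $\delta>0$ on the compact set where $b^2\le\Delta\le\Delta(r^0)$. Each trader is chosen with probability $1/N$, so

$$\mathbb E[\Delta(r^{t+1})]\le\mathbb E[\Delta(r^t)]-\frac\delta N\,\mathbb P\{\Delta(r^t)>b^2\}.$$

These probabilities have a finite sum, so they tend to zero. Hence, with probability 1, some $r^t$ with $t\ge1$ is local.

**The lower bound.** We first show that *if the first trade does not end in an equilibrium, then no later trade does.* Suppose that trader $j$ has just traded, so $\mu_0=\mu_j$, and that the next trade, by $i$, ends in an equilibrium. If $i=j$, that trade leaves $F$ unchanged. If $i\ne j$, it leaves $\mu_j$ unchanged, so $\nu=\mu_j=\mu_0$. Then (8) gives $\nu=\mu_i$, and no price has changed. In either case the market was already at equilibrium.

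Now let $\gamma$ be an upper bound, and suppose that some first trade does not end in an equilibrium. On this event, which has positive probability, choose $t_0$ as in Definition 5.1. From $r^{t_0}$, some finite sequence of trades leads to a local allocation with $\Delta>0$. (If $t_0=0$, begin with the same first trade.) This sequence has positive probability, so (10) gives $\mathbb E[\Delta(r^t)\mid r^{t_0}]\ge c'\gamma_{\rm low}^{\,t}$ for some $c'>0$ and all large $t$. Hence $\gamma\ge\gamma_{\rm low}$. ∎

### D.3 Proof of Theorem 5.4

We first bound the eigenvalues. Here $PDP=aP$. For LMSR we have $H_C=H_T$, so $B$ is a projection and $\alpha=\beta=a$.

For IND, write $p=\bar\mu$. The matrix $H_C=\operatorname{diag}_kp_k(1-p_k)$ is invertible, and $B$ has the same eigenvalues as $H_C^{-1/2}H_TH_C^{-1/2}$. These are at most $2$, because

$$v^\top H_Tv=\sum_{k<l}p_kp_l(v_k-v_l)^2\le2\sum_{k<l}p_kp_l(v_k^2+v_l^2)=2\,v^\top H_Cv .$$

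On the hyperplane $p\cdot v=0$ we have $v^\top H_Tv=\sum_kp_kv_k^2\ge v^\top H_Cv$. By the min–max principle, at most one eigenvalue is below $1$, and it must be the zero eigenvalue. Thus $a\le\alpha\le\beta\le2a$.

Next we pass from $\Delta$ to prices. At a local allocation, (6) with $x=\mu^\star$ gives $\sum_{i=1}^N\|\mu_i-\mu^\star\|^2=\Theta(\Delta)$. By (8), the expected squared price error after the next trade is

$$\frac1N\sum_{i=1}^N\big\|\mu_i-\mu^\star+O(b\sqrt\Delta)\big\|^2=\Theta(\Delta).$$

Let $t_0$ be the first round after the start at which both runs are local. By Appendix D.2, it is finite with probability 1, and both runs have $\Delta(r^{t_0})>0$. Since the liquidity of IND lies in $[b/2,b]$, (10) gives, for large $t$,

$$-\frac1t\log e_{\rm LMSR}(t)=\frac{2ab}N+O(b^2),\qquad\frac{ab}N-O(b^2)\le-\frac1t\log e_{\rm IND}(t)\le\frac{4ab}N+O(b^2).$$

Taking $\varepsilon$ to be a sufficiently large constant multiple of $b$ yields both inequalities. ∎
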